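\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dataset}{\mathcal{D}}
\newcommand{\levset}{\mathcal{L}}
\newcommand{\shape}{\mathcal{S}}
\DeclareMathOperator{\chull}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{thma}{Theorem A}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{alg}{Algorithm}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\numberwithin{alg}{section}

\title{Alpha complexes of dimension-free size in kernel density estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a Gaussian kernel density estimator whose weights sum to one. Carlsson and Carlsson proved that the superlevel set $\levset(a)=f^{-1}[e^{-a},\infty)$ is the union of an infinite family of balls, and is homotopy equivalent to the set of their centers. We show that $(Ca_0/\epsilon)^{a_0}$ of these balls suffice: their alpha complex is $\epsilon$-interleaved with $\levset(a)$ for $a\le a_0$. Here $C$ is an absolute constant, so the bound does not involve the dimension, the number of data points, or their positions. We also bound the number of long persistence bars in all degrees, and prove that $\tilde H_k(\levset(a))=0$ for $a<(k+1)/2$. This threshold is sharp, and for fixed $\epsilon$ both size bounds are optimal up to a constant factor in the exponent.
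\end{abstract}

\section{Introduction}

Let $\dataset=\{x_1,\dots,x_N\}\subset\R^d$ be a point cloud with weights $\mu_i>0$, and consider
\begin{equation}\label{eq:kde}
f(x)=\sum_{i=1}^N\mu_i\exp(-\|x-x_i\|^2/2),\qquad \sum_i\mu_i=1,\qquad \levset(a)=f^{-1}[e^{-a},\infty).
\end{equation}
Any bandwidth and total weight can be reduced to this case by rescaling $\R^d$ and shifting $a$. In \cite{CC}, Carlsson and Carlsson attached to $f$ a function and a family of \emph{shapes},
\[
\alpha(y)=\sup_{x\in\R^d}\left(-\log f(x)-\|x-y\|^2/2\right),\qquad \shape(a)=\alpha^{-1}(-\infty,a].
\]
Their main theorem says that $\shape(a)\subset\levset(a)$ is a homotopy equivalence, and that $\levset(a)$ is the union over $y\in\shape(a)$ of the balls
\[
D_y(a)=\{x:\alpha(y)+\|x-y\|^2/2\le a\}.
\]
In a computation one keeps a finite set $S$ of centers, called sites. The resulting alpha complex has the homotopy type of $U(a)=\bigcup_{s\in S}D_s(a)$, to which that theorem does not apply. This leaves the following question.

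\begin{prob}\label{prob:finite}
How many sites are needed for $U(a)$ to have the persistent topology of $\levset(a)$, with error at most $\epsilon$, at all levels $a\le a_0$?
\end{prob}

The homotopy equivalence has since been extended to kernels on the sphere \cite{CD} and to Kullback--Leibler kernels on the simplex \cite{CC2}. These results are qualitative as well. The covering numbers of the shape are unchanged when $\dataset$ is embedded isometrically in a larger space, but this gives no bound when the data span that space, as noisy data do. In fact, covering $\shape(a_0)$ at the fixed spacing used in \cite{CC} can take $\exp(ca_0^2/\epsilon)$ sites (Section \ref{sec:cubes}).

Other approaches give bounds of a different kind. Power distances approximate the kernel distance, which has the same level sets as $f$, up to a constant factor \cite{PWZ}, and they admit dimension reduction \cite{BD}. Fewnomial theory bounds the number of nondegenerate critical points of $f$ in terms of $N$ \cite{AEH,Ng}. Passing to a coreset reduces $N$ to $O(e^{2a_0}/\epsilon^2)$ \cite{PT}, after which the bound of \cite{AEH} is doubly exponential in $a_0$. Lower bounds on the size of approximations are known for the distance to a measure \cite{Me} and for \v{C}ech filtrations \cite{CKR}.

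\subsection{Proposed method}

Topology changes only at critical points, so an accurate approximation of $f$ is needed only where its gradient is small. As in \cite{CC}, our sites are values of the mean shift map $p(x)=x+\nabla\log f(x)$. The difference is that we make the spacing at $p(x)$ proportional to $\max(\|x-p(x)\|,\sqrt\epsilon)$. This leads to the following answer to Problem \ref{prob:finite}.

\begin{thma}
There is an absolute constant $C$ such that the following hold for every $f$ as in \eqref{eq:kde}, every $a_0\ge1$ and every $0<\epsilon\le1$.
\begin{enumerate}
\item The function $\alpha$ is finite exactly on $\chull(\dataset)$, where it is continuous. We have $\levset(a)=\bigcup_{y\in\shape(a)}D_y(a)$, and $\shape(a)\subset\levset(a)$ is a homotopy equivalence with inverse $p$.
\item There is a set $S\subset\shape(a_0+\epsilon)$ with
\[|S|\le (Ca_0/\epsilon)^{a_0}\]
for which the inclusions $U(a)\subset\levset(a)$, $a\le a_0$, have a homotopy inverse up to a shift of $\epsilon$ in the level.
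\item The barcode of $\levset$, over all degrees, has at most $(Ca_0/\epsilon)^{2a_0}$ bars which are born by level $a_0$ and are longer than $\epsilon$.
\item For $k\ge0$, we have $\tilde H_k(\levset(a))=0$ whenever $a<(k+1)/2$.
\end{enumerate}
Conversely, for every large $a_0$ there is an $f$ which has at least $a_0^{a_0/100}$ such bars, and which requires at least $a_0^{a_0/100}$ sites, even for $\epsilon=1$. The threshold in item 4 cannot be raised for any $k$.
\end{thma}

Item 1 is the theorem of \cite{CC}, with a small correction (Remark \ref{rem:hull}). It is included because it falls out of our first two lemmas. The remaining statements are, to our knowledge, new. They show that for $1/a_0\le\epsilon\le1$, the worst case number of sites and the worst case number of bars are both $\exp(\Theta(a_0\log a_0))$. This is only slightly more than polynomial in the inverse density threshold $e^{a_0}$. Item 2 counts the vertices of the alpha complex; we make no claim about running time, and $C$ has not been optimized.

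The main tool is a monotonicity formula, Lemma \ref{lem:mono}, according to which the approximate critical points of $f$ in $\levset(a)$ behave like a set of dimension at most $2a$. Items 1--4 are proved in Section \ref{sec:main}, and the lower bounds in Section \ref{sec:examples}.

\subsection{Acknowledgments}

Several ideas are borrowed. The use of Legendre duality is from \cite{CC}, and an entropy description related to Lemma \ref{lem:gibbs} appears in \cite{CC2}. The halfway envelopes in Lemma \ref{lem:model} are Lasry--Lions regularizations \cite{LL}, whose level sets for finitely many balls are Edelsbrunner's skin surfaces \cite{Ed}. Variable spacing is standard in mesh generation \cite{Ru}. Lemma \ref{lem:mono} is in the style of Huisken's formula \cite{Hu}. Counting long bars through a simpler approximation goes back to \cite{CEHM}, and our lower bound for bars uses the face and coface criterion of \cite{CKR}.

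\section{Notation and preliminaries}

This section fixes notation and lists the standard results we use. The letter $C$ denotes an absolute constant which may change from line to line, and $B_r(x)$ is a closed ball.

\subsection{Kernel density estimators}

Write $E=-\log f$ and $K=\chull(\dataset)$. Each $x\in\R^d$ determines a probability vector on $\dataset$,
\[\nu_x(i)=\mu_ie^{-\|x-x_i\|^2/2}/f(x).\]
Its mean is $p(x)$, and we denote its covariance matrix by $\Sigma(x)$. With $g(x)=x-p(x)$, differentiation gives
\[\nabla E=g,\qquad Dp=\Sigma,\qquad Dg=I-\Sigma.\]
Thus $x\mapsto x+p(x)$ is the gradient of a strongly convex function, and so is a diffeomorphism of $\R^d$.

For a probability vector $\nu$ with mean $\bar\nu=\sum\nu(i)x_i$, let
\[J(\nu)=\KL(\nu\|\mu)+\tfrac12\sum_i\nu(i)\|x_i-\bar\nu\|^2,\]
where $\KL(\nu\|\mu)=\sum\nu(i)\log(\nu(i)/\mu_i)\ge0$. Expanding the logarithms gives the Gibbs identity and its companion,
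\begin{gather}
J(\nu)+\tfrac12\|x-\bar\nu\|^2=E(x)+\KL(\nu\|\nu_x),\label{eq:gibbs}\\
\KL(\nu_z\|\nu_x)+\KL(\nu_x\|\nu_z)=\langle x-z,p(x)-p(z)\rangle.\label{eq:sym}
\end{gather}

\subsection{Computational topology}\label{sec:top}

Homology has coefficients in a field. The sets $\levset(a)$ are compact and semianalytic, hence triangulable \cite{Lo}. They are therefore neighborhood retracts with finite dimensional homology.

We use the stability theorem \cite{BL} in the following form. Suppose that the sublevel sets of $F$ and $F'$ below level $c$ have finite dimensional homology, and that $|\min(F,c)-\min(F',c)|\le\delta$. Cut both barcodes off at $c$. Then the bars of $F$ longer than $2\delta$ can be matched injectively to bars of $F'$, moving endpoints by at most $\delta$.

\subsection{Alpha complexes}

For a finite set $S\subset K$, let
\[w(x)=\min_{s\in S}\left(\alpha(s)+\|x-s\|^2/2\right),\qquad U(a)=\{w\le a\}\subset\levset(a).\]
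Intersect each ball $D_s(a)$ with the convex region on which $s$ attains the minimum. The nerve of the resulting cover of $U(a)$ is the weighted alpha complex $X(a)$. By the nerve theorem, $X(a)\simeq U(a)$ compatibly with the inclusions \cite{BKRR}.

\begin{defn}\label{def:model}
We call $S$ an \emph{$\epsilon$-model up to $a_0$} if there is a continuous map $\psi:\levset(a_0)\to\R^d$, together with homotopies $H_\lambda$ on $\levset(a_0)$ and $H'_\lambda$ on $U(a_0)$ from the identity to $\psi$, such that for all $a\le a_0$ and all $\lambda$,
\[\psi(\levset(a))\subset U(a+\epsilon),\qquad H_\lambda(\levset(a))\subset\levset(a+\epsilon),\qquad H'_\lambda(U(a))\subset U(a+\epsilon).\]
\end{defn}

This is the meaning of item 2 of Theorem A. It implies that the barcodes of $X$ and $\levset$, cut off at $a_0$, are within bottleneck distance $\epsilon$ in every degree.

\subsection{Gaussian fields}

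Let $\xi,\xi'$ be continuous centered Gaussian processes on a compact set. The Sudakov--Fernique inequality says that $\Ex\sup\xi\le\Ex\sup\xi'$ if each increment of $\xi$ has variance at most that of the same increment of $\xi'$. The Borell--TIS inequality says that if $\xi$ has unit variance, then $\sup\xi$ exceeds its mean by $\lambda>0$ with probability at most $e^{-\lambda^2/2}$. See \cite[Chapter 2]{AT} for both.

Let $Y:\R^d\to\R^d$ be a smooth Gaussian field such that $Y(x)$ has a density $\gamma_x$, bounded uniformly in $x$. Then its zeros are almost surely nondegenerate, and the expected number of them in a Borel set $B$ is given by the Kac--Rice formula \cite[Theorem 6.2, Proposition 6.5]{AW},
\begin{equation}\label{eq:kacrice}
\int_B\Ex\left(|\det DY(x)|\ \big|\ Y(x)=0\right)\gamma_x(0)\,dx.
\end{equation}

\section{Finite alpha shapes of Gaussian KDE's}\label{sec:main}

Fix $a_0\ge1$ and $0<\epsilon\le1$, and set
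\[b=a_0+\epsilon,\qquad A(x)=\alpha(p(x)),\qquad r(x)=\max(\|g(x)\|,\sqrt\epsilon),\qquad \Omega=\{A+\|g\|^2/4\le b\}.\]
Lemma \ref{lem:gibbs} will show that $A$ is smooth and nonnegative. Since $p$ is bounded, $\Omega$ is compact.

\begin{alg}\label{alg:sites}
Select the sites of an alpha complex.
\begin{enumerate}
\item Start with $S=\emptyset$, and with every point of $\Omega$ as a candidate.
\item Choose a candidate $z$ for which $r(z)$ is smallest, and add $p(z)$ to $S$.
\item Discard all candidates $x$ with $\|p(x)-p(z)\|<r(x)/20$. If any remain, return to step 2.
\end{enumerate}
\end{alg}

The candidates always form a compact set, so step 2 makes sense. The algorithm stops because the sites are $\sqrt\epsilon/20$-separated points of $K$. The precise form of our upper bounds is as follows.

\begin{thm}\label{thm:main}
Items 1--4 of Theorem A hold. In item 2 we may take $S$ to be the output of Algorithm \ref{alg:sites}, which is an $\epsilon$-model up to $a_0$ with at most $(Ca_0/\epsilon)^{a_0}$ points.
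\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}

Lemmas \ref{lem:gibbs}--\ref{lem:model} show that the algorithm is correct, and Lemmas \ref{lem:mono} and \ref{lem:pack} bound the size of its output. The last three lemmas concern items 3 and 4.

\begin{lemma}\label{lem:gibbs}
We have $\alpha(y)=\min\{J(\nu):\bar\nu=y\}$. This is infinite outside $K$. On $K$ it is continuous and nonnegative, and $\alpha(y)+\|y\|^2/2$ is convex. Moreover
\begin{equation}\label{eq:env}
E(x)=\min_y\left(\alpha(y)+\|x-y\|^2/2\right),
\end{equation}
with unique minimizer $y=p(x)$, and
\begin{equation}\label{eq:trace}
\tfrac12\tr\Sigma(x)\le J(\nu_x)=A(x)=E(x)-\tfrac12\|g(x)\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Call the minimum $\alpha_0(y)$. Then $\alpha_0(y)+\|y\|^2/2$ is the minimum of the continuous convex function $\KL(\nu\|\mu)+\frac12\sum\nu(i)\|x_i\|^2$ over a fiber of a linear map on the simplex. It is therefore convex, lower semicontinuous, and finite exactly on $K$. As $K$ is a polytope, it is continuous there \cite[Theorem 10.2]{Ro}.

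By \eqref{eq:gibbs}, equation \eqref{eq:env} holds for $\alpha_0$, with unique minimizer $p(x)$, and $\alpha_0(p(x))=J(\nu_x)$. So the Legendre transform of $\alpha_0(y)+\|y\|^2/2$ is $\|x\|^2/2-E(x)$, and the Fenchel--Moreau theorem gives $\alpha_0=\alpha$. The inequality in \eqref{eq:trace} is the statement that $\KL(\nu_x\|\mu)\ge0$.
\end{proof}

\begin{remark}\label{rem:hull}
In \cite{CC} the domain of $\alpha$ is stated to be the interior of $K$. The boundary has to be included; for instance $\alpha(x_i)\le-\log\mu_i$.
\end{remark}

For a continuous function $\beta$ on a compact convex set and $t>0$, the Moreau envelope is
\[Q_t\beta(u)=\min_y\left(\beta(y)+\|u-y\|^2/2t\right),\qquad u\in\R^d.\]
If the minimizer $P(u)$ is always unique, then $P$ is continuous by compactness, and $Q_t\beta$ is $C^1$ with gradient $(u-P(u))/t$.

\begin{lemma}\label{lem:envelope}
Suppose that $\beta(y)+\|y\|^2/2t$ is convex, and that the minimizer $P(u)$ is always unique. Then $P$ maps $\{Q_t\beta\le a\}$ into its subset $\{\beta\le a\}$, and the straight line homotopy from the identity to $P$ preserves both sets. In particular, the inclusion is a homotopy equivalence with inverse $P$.
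\end{lemma}

\begin{proof}
We have $\beta\circ P\le Q_t\beta\le\beta$. Let $v$ lie on the segment from $u$ to $P(u)$. Then
\[Q_t\beta(v)\le\beta(P(u))+\|v-P(u)\|^2/2t\le Q_t\beta(u).\]
If $u$ is in the domain of $\beta$, then the convex function $y\mapsto\beta(y)+\|u-y\|^2/2t$ is at most $\beta(u)$ at both ends of the segment. Hence $\beta(v)\le\beta(u)$.
\end{proof}

\begin{lemma}\label{lem:model}
The output of Algorithm \ref{alg:sites} is an $\epsilon$-model up to $a_0$.
\end{lemma}

\begin{proof}
We may assume that $\levset(a_0)\subset\Omega$ is nonempty. Define $\beta$ on $\chull(S)$ by letting $\beta(y)+\|y\|^2/2$ be the lower convex envelope of the values $\alpha(s)+\|s\|^2/2$, $s\in S$. By Lemma \ref{lem:gibbs} we have $\beta\ge\alpha$, with equality on $S$. Also $Q_1\beta=w$, since passing to the convex envelope does not change a Legendre transform. We will compare the halfway envelopes $G=Q_{1/2}\alpha$ and $G_S=Q_{1/2}\beta$. Both have unique minimizers by strong convexity, and
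\[E\le G\le\alpha,\qquad w\le G_S\le\beta,\qquad G\le G_S.\]

Write a point $u\in\R^d$ as $u=(x+p(x))/2$. The parallelogram law gives
\begin{equation}\label{eq:par}
\alpha(y)+\|u-y\|^2=E(x)-\tfrac14\|g(x)\|^2+\left[\alpha(y)+\tfrac12\|x-y\|^2-E(x)\right]+\tfrac12\|y-p(x)\|^2.
\end{equation}
The bracket is nonnegative and vanishes at $y=p(x)$. Therefore $G(u)=A(x)+\|g(x)\|^2/4$ and $\nabla G(u)=g(x)$.

Suppose that $G(u)\le b$, so that $x\in\Omega$, and write $r=r(x)$. The point $x$ was discarded by some $z$ with $r(z)\le r$, for which $\eta=p(x)-p(z)$ has norm less than $r/20$. By \eqref{eq:gibbs} and \eqref{eq:sym}, the bracket at $y=p(z)$ equals
\[\KL(\nu_z\|\nu_x)\le\langle g(x)-g(z),\eta\rangle+\|\eta\|^2.\]
It follows that
\begin{equation}\label{eq:values}
G_S(u)-G(u)\le2r\|\eta\|+\tfrac32\|\eta\|^2\le r^2/8.
\end{equation}
Now let $y$ be the minimizer defining $G_S(u)$. Since $\beta\ge\alpha$, \eqref{eq:par} gives $\frac12\|y-p(x)\|^2\le G_S(u)-G(u)$, and so
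\begin{equation}\label{eq:grads}
\|\nabla G_S(u)-\nabla G(u)\|=2\|y-p(x)\|\le r=\max(\|\nabla G(u)\|,\sqrt\epsilon).
\end{equation}

Consider the forward flow of the locally Lipschitz vector field $-\max(\|\nabla G\|-\sqrt\epsilon,0)\nabla G$ on the compact set $\{G\le b\}$. It does not increase $G$, and by \eqref{eq:grads} it does not increase $G_S$. Let $\varphi$ be its map at time $b\epsilon^{-3/2}$. While $\|\nabla G\|\ge2\sqrt\epsilon$, the nonnegative function $G$ falls at a rate of at least $4\epsilon^{3/2}$. So by that time every trajectory has visited a point with $\|\nabla G\|\le2\sqrt\epsilon$, where $G_S\le G+\epsilon/2$ by \eqref{eq:values}. Hence
\begin{equation}\label{eq:flow}
w(\varphi(u))\le G_S(\varphi(u))\le G(u)+\epsilon/2.
\end{equation}

Let $\psi=\varphi\circ p$. For $a\le b$ we have $p(\levset(a))\subset\shape(a)\subset\{G\le a\}$, so $\psi(\levset(a))\subset U(a+\epsilon/2)$. For $H$ we take the straight line homotopy to $p$ followed by the flow, which preserves $\levset(a)$.

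It remains to construct $H'$. Let $t=a_0/(a_0+\epsilon/2)<1$, and let $q$ be the minimizer map of $Q_t\beta$. Let $0\le a\le a_0$ and $a'=a+\epsilon/2$. Since $\beta\ge0$ we have $w\le Q_t\beta\le w/t$. By Lemma \ref{lem:envelope}, the straight line homotopy to $q$ therefore moves $U(a)$ within $U(a')$, and ends in $\{\beta\le a'\}\subset\shape(a')$. On $U(a)$, we concatenate
\[\mathrm{id}\ \simeq\ q\ \simeq\ \varphi q\ \simeq\ \varphi pq\ \simeq\ \varphi p.\]
The second homotopy is the flow, which stays in $\{G_S\le a'\}\subset U(a')$. The third is $\varphi$ applied to a straight line homotopy in $\shape(a')$, and the fourth is $\psi$ applied to the reverse of the first. These two stay in $U(a+\epsilon)$ by \eqref{eq:flow}. None of the four depends on $a$.
\end{proof}

The next inequality is the source of the independence of dimension. It is an equality when $N=1$.

\begin{lemma}\label{lem:mono}
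For $t\ge1$, let
\[\rho_t(x)=(t/2\pi)^{d/2}\,e^{-t\|g(x)\|^2/2}\,(et)^{-A(x)}.\]
Then $\int_{\R^d}\rho_t$ is nonincreasing in $t$, and is at most $1$.
\end{lemma}

\begin{proof}
By \eqref{eq:trace} we have $\rho_1=(2\pi)^{-d/2}f$, which has integral $1$. Using $\nabla(\|g\|^2/2)=(I-\Sigma)g$, $\nabla A=\Sigma g$ and $\operatorname{div}g=d-\tr\Sigma$, we compute
\begin{align*}
2t\,\partial_t\rho_t&=\rho_t\left(d-t\|g\|^2-2A\right),\\
\operatorname{div}(\rho_tg)&=\rho_t\left(d-t\|g\|^2-\tr\Sigma+(t-1-\log t)\langle g,\Sigma g\rangle\right).
\end{align*}
Since $\tr\Sigma\le2A$ and $\log t\le t-1$, we get $2t\,\partial_t\rho_t\le\operatorname{div}(\rho_tg)$. The functions $p$, $\Sigma$ and $A$ are bounded, so every term has Gaussian decay, locally uniformly in $t$. We may thus differentiate under the integral sign, and the divergence integrates to zero.
\end{proof}

\begin{lemma}\label{lem:pack}
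Let $0<\delta\le4\sqrt b$. Suppose that $z_1,\dots,z_M\in\Omega$ satisfy $\|g(z_i)\|\le\delta$, and $\|p(z_i)-p(z_j)\|\ge\delta/40$ for $i\ne j$. Then $M\le(Cb/\delta^2)^b$.
\end{lemma}

\begin{proof}
Let $\sigma=\delta/(400\sqrt b)$ and $t=\sigma^{-2}\ge10^4$. We assign to the points $z_i$ disjoint regions on which $\rho_t$ has a large integral.

Fix $z=z_i$, let $Z$ be a standard Gaussian vector, and define $x$, $\eta$ and $W$ by
\[x+p(x)=z+p(z)+\sigma Z,\qquad\eta=p(x)-p(z),\qquad W=\sigma\langle Z,\eta\rangle.\]
Then $x-z=\sigma Z-\eta$ and $g(x)=g(z)+\sigma Z-2\eta$. By \eqref{eq:sym} we have $W\ge\|\eta\|^2$. Testing \eqref{eq:env} at $y=p(z)$ gives $E(x)\le A(z)+\|g(x)+\eta\|^2/2$, so that
\[A(x)\le A(z)+\langle g(z),\eta\rangle-\tfrac32\|\eta\|^2+W\le A(z)+\tfrac16\|g(z)\|^2+W\le b+W.\]
The derivative of the bounded function $\eta$ with respect to $Z$ is $\sigma\Sigma(I+\Sigma)^{-1}$, evaluated at $x$. Gaussian integration by parts and \eqref{eq:trace} now give
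\[\Ex W\le\sigma^2\,\Ex\tr\Sigma(x)\le2\sigma^2(b+\Ex W),\]
whence $\Ex W\le4\sigma^2b$. By Markov's inequality, with probability at least $1/4$ we have both
\[W\le16\sigma^2b\quad\text{and}\quad\langle Z,g(z)\rangle\le0.\]

Let $V_i$ be the set of points $x$ arising from this event. On it $\|\eta\|\le\delta/100$, so the sets $V_i$ are disjoint. On it we also have $A(x)\le b(1+16/t)$, and
\[\|g(x)\|^2=\sigma^2\|Z\|^2+2\sigma\langle Z,g(z)\rangle-4W+\|g(z)-2\eta\|^2\le\sigma^2\|Z\|^2+2\delta^2.\]
Finally, $dx=\sigma^d\det(I+\Sigma)^{-1}dZ\ge\sigma^de^{-2A(x)}dZ$. Combining these estimates,
\[\int_{V_i}\rho_t\,dx\ge\tfrac14e^{-t\delta^2}(e^3t)^{-b(1+16/t)}\ge\tfrac14e^{-400^2b}(e^4t)^{-b}.\]
By Lemma \ref{lem:mono} these integrals sum to at most $1$. Since $t=400^2b/\delta^2$, the bound follows.
\end{proof}

To count bars we perturb $\alpha$ at random. Let $\xi$ be the smooth centered Gaussian field on $\R^d$ with covariance $\exp(-\|y-y'\|^2/2b)$.

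\begin{lemma}\label{lem:sup}
With probability at least $3/4$, we have $|\xi|\le12m\sqrt b$ on $\shape(mb)$ for all integers $m\ge1$.
\end{lemma}

\begin{proof}
Let $c=mb$. If $y\in\shape(c)$ then $f(y)\ge e^{-c}$, so the data within $2\sqrt c$ of $y$ have total weight at least $e^{-c}-e^{-2c}\ge e^{-c}/2$. Taking a maximal disjoint family of such balls, we see that $\shape(c)$ is covered by at most $2e^c$ balls $B_{4\sqrt c}(z)$.

Let $Z$ be a standard Gaussian vector. For $y\in\shape(c)\cap B_{4\sqrt c}(z)$, equation \eqref{eq:env} at $x=z+Z$ gives
\[\langle Z,y-z\rangle\le9c+\log\left(e^{\|Z\|^2/2}f(z+Z)\right).\]
The argument of the logarithm has expectation $(2\pi)^{-d/2}\int f=1$. By Jensen's inequality, the supremum over $y$ of the left side has expectation at most $9c$. Since $\Ex(\xi(y)-\xi(y'))^2\le\|y-y'\|^2/b$, the Sudakov--Fernique inequality gives $\Ex\sup\xi\le9m\sqrt b$ on this piece. Applying Borell--TIS to $\pm\xi$, the total probability of failure is at most $\sum_{m\ge1}4e^{mb-9m^2b/2}<1/4$.
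\end{proof}

\begin{lemma}\label{lem:bars}
At most $(Cb/\epsilon)^{2b}$ bars of $\levset$ are born by level $a_0$ and are longer than $\epsilon$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:gibbs} and \ref{lem:envelope}, $\levset$ and $\shape$ have the same barcode, and $\shape$ is unchanged if we replace $\R^d$ by the affine span of $\dataset$. We may thus assume that $\Sigma$ is positive definite. Then $p$ is a diffeomorphism onto an open set, on which $\alpha$ is smooth with $\nabla\alpha(p(x))=g(x)$.

Let $\tau=\epsilon/(100\sqrt b)$ and $\alpha'=\alpha+\tau\xi$. The critical points of $\alpha'$ in $p(\R^d)$ correspond to the zeros of
\[Y(x)=g(x)+\tau\nabla\xi(p(x)).\]
This vector is Gaussian with mean $g(x)$ and covariance $I/t$, where $t=(100b/\epsilon)^2$. We have $DY=I-\Sigma+\tau\Xi\Sigma$, where $\Xi$ is the Hessian of $\xi$ at $p(x)$. By stationarity $\Xi$ is independent of $Y(x)$. Its entries have variance at most $3/b^2$ in any orthonormal basis.

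Suppose that $A(x)\le b$. Diagonalize $\Sigma$, with eigenvalues $s_j$, so that $\sum s_j\le2b$. Put $c_{ij}=s_is_j+s_j\delta_{ij}$, so that $\sum c_{ij}\le6b^2$. The matrix $I-\Sigma+\tau\Sigma^{1/2}\Xi\Sigma^{1/2}$ has the same determinant as $DY$, and the squared norm of its $j$th column is
\[(1-s_j)^2+2(1-s_j)s_j\tau\Xi_{jj}+\tau^2\sum_is_is_j\Xi_{ij}^2\le(1+s_j)^2\Big(1+s_j+\tau^2\sum_ic_{ij}\Xi_{ij}^2\Big).\]
The inequalities of Hadamard and Jensen give
\[\Ex|\det DY|\le e^{3b}\,\Ex\exp\Big(\frac{\tau^2}2\sum_{i,j}c_{ij}\Xi_{ij}^2\Big)\le e^{3b}\max_{i,j}\Ex\exp(3\tau^2b^2\Xi_{ij}^2)\le2e^{3b}.\]
By \eqref{eq:kacrice} and Lemma \ref{lem:mono}, the expected number of zeros of $Y$ in $\{A\le b\}$ is at most $2e^{3b}(et)^b$. We can therefore fix a realization of $\xi$ with at most $4e^{4b}t^b$ such zeros, all nondegenerate, for which the conclusion of Lemma \ref{lem:sup} holds.

Let $b'=b-\epsilon/4$. Since $|\alpha'-\alpha|\le m\epsilon/8$ on $\shape(mb)$, we have
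\[\{\alpha'\le b'\}\subset\shape(b),\qquad|\min(\alpha,b')-\min(\alpha',b')|\le\epsilon/8.\]
To apply Morse theory without a boundary, choose $\theta>0$ so small that $\alpha'(y)+\|y\|^2/4\theta$ is convex on $K$. By Lemma \ref{lem:envelope}, $\alpha'$ has the same persistent homology as the proper function $Q_\theta\alpha'$ on $\R^d$.

At a minimizer $y=P(u)$, the first order condition provides a subgradient $x$ of the convex function $\alpha(y)+\|y\|^2/2$. By Lemma \ref{lem:gibbs} this means that $y=p(x)$. So $\alpha'$ is smooth near $y$, and $u=y+\theta\nabla\alpha'(y)$. It follows that $P$ is a local diffeomorphism, and that $Q_\theta\alpha'$ is smooth with gradient $\nabla\alpha'\circ P$. At its critical points $P(u)=u$ and $Q_\theta\alpha'(u)=\alpha'(u)$. Those below level $b'$ are thus among the ones counted above, and are nondegenerate.

Hence at most $4e^{4b}t^b$ bars of $\alpha'$ are born below $b'$. The bars in the statement have length at least $3\epsilon/4$ after being cut off at $b'$, so stability matches them injectively to these.
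\end{proof}

\begin{lemma}\label{lem:vanish}
If $a<(k+1)/2$, then $\tilde H_k(\levset(a))=0$.
\end{lemma}

\begin{proof}
We may assume that $\levset(a)$ is nonempty. It is a retract of $\levset(a')$ for all slightly larger $a'$, so by Sard's theorem we may also assume that $a>0$ is a regular value of $E$.

We fill in the complement by increasing the bandwidth while keeping the level fixed. Let
\[E_\theta(x)=-\log\sum_i\mu_ie^{-\theta\|x-x_i\|^2/2}.\]
On $M=\{E\ge a\}$ we have $E_0=0$ and $\partial_\theta E_\theta>0$, so $E_{\theta(x)}(x)=a$ defines a smooth function $\theta:M\to(0,1]$. The function $1/\theta$ is proper. It equals $1$ exactly on $\partial M$, where it has no critical points. At a critical point we have $\nabla E_\theta=0$, so the critical set lies in $K$ and is compact.

At such a point $x$, the Hessian of $1/\theta$ is a positive multiple of $\nabla^2E_\theta=\theta(I-\Sigma')$. Here $\Sigma'$ is the matrix $\Sigma$ of the point cloud $\sqrt\theta\,\dataset$ at $\sqrt\theta\,x$. Applying \eqref{eq:trace} to that cloud gives $\tr\Sigma'\le2a<k+1$, so the Hessian has at most $k$ nonpositive eigenvalues. A $C^2$-small perturbation near the critical set then gives a Morse function with all indices at most $k$. Thus, up to homotopy, $\R^d$ is obtained from $\levset(a)$ by attaching cells of dimension at most $k$, and $\tilde H_k(\levset(a))\cong H_{k+1}(\R^d,\levset(a))=0$.
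\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Item 1 is Lemma \ref{lem:gibbs} together with Lemma \ref{lem:envelope} for $E=Q_1\alpha$.

For item 2, by Lemma \ref{lem:model} it remains to count the sites. Group the points $z$ chosen by the algorithm according to $\delta/2\le r(z)<\delta$, where $\delta=2^m\sqrt\epsilon$ and $m\ge1$. Since $r\le2\sqrt b$ on $\Omega$, only values $\delta\le4\sqrt b$ occur. Lemma \ref{lem:pack} applies to each group, so
\[|S|\le\sum_{m\ge1}\left(\frac{Cb}{4^m\epsilon}\right)^b\le(Cb/\epsilon)^b.\]
We may replace $b$ by $a_0$ after enlarging $C$, because $b\le2a_0$ and $(a_0/\epsilon)^\epsilon\le e^{a_0}$. The same remark turns Lemma \ref{lem:bars} into item 3. Item 4 is Lemma \ref{lem:vanish}.
\end{proof}

\section{Examples}\label{sec:examples}

The examples below complete the proof of Theorem A. All of them have equal weights $\mu_i=1/N$.

\subsection{Vertices of a cube}\label{sec:cubes}

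Let $\dataset=\{\pm\ell\}^{k+1}$ with $\ell>1$. The origin is a critical point of $E$ with Hessian $(1-\ell^2)I$ and value $(k+1)\ell^2/2$. For $a$ slightly below this value, $\levset(a)$ contains a small sphere about the origin but not the origin itself, so $\tilde H_k(\levset(a))\ne0$. Letting $\ell\to1$ shows that item 4 is sharp.

Cubes also show that variable spacing is necessary. Let $a\ge17$, $n=\lfloor a^2/17\epsilon\rfloor$ and $\dataset=\{\pm\sqrt{a/n}\}^n$. Each $y\in\{\pm a/(\sqrt2\,n)\}^n$ is the mean of a product measure $\nu$ on $\dataset$. Bounding the divergence in each coordinate by the $\chi^2$-divergence $a/2n$, we get $J(\nu)\le a$, so $y\in\shape(a)$. By the Gilbert--Varshamov bound, at least $e^{n/8}$ of these points differ pairwise in at least $n/4$ coordinates. Their squared distances are at least $a^2/2n>8\epsilon$. Covering $\shape(a)$ by balls of radius $\sqrt{2\epsilon}$, the spacing in \cite{CC}, therefore takes $\exp(ca^2/\epsilon)$ balls for an absolute $c>0$.

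\subsection{A point cloud with many regular simplices}

\begin{thm}\label{thm:lower}
For every large $a_0$, there is an $f$ as in \eqref{eq:kde} such that
\begin{enumerate}
\item at least $a_0^{a_0/100}$ bars of $\levset$ are born by level $a_0$ and are longer than $\sqrt{a_0}$;
\item every $1$-model up to $a_0$ has at least $a_0^{a_0/100}$ sites.
\end{enumerate}
\end{thm}

Asymptotic notation refers to $a_0\to\infty$. Set
\[d=\lfloor a_0/3\rfloor,\quad k=\lfloor d^{1/5}\rfloor,\quad\ell^2=2d,\quad R_0^2=\ell^2(1-1/k),\quad R^2=\ell^2(1+1/k).\]
A regular simplex $\Delta\subset\R^d$ with $k$ vertices and edge length $\sqrt2\,\ell$ has circumradius $R_0$. The center of a face with $j$ vertices is at distance $\ell\sqrt{1/j-1/k}$ from the center $c$ of $\Delta$. In particular, the inradius is at least $\ell/k$.

Call a $k$-element set $T\subset\dataset$ \emph{good} if its points are within $1/d$ of the respective vertices of such a simplex, and $B_R(c)$ contains no other point of $\dataset$. We fix one choice of $\Delta$ and $c$ for each good set. All distances below are $O(\sqrt d)$, so replacing $T$ by the vertices of $\Delta$ changes squared distances by $o(1)$. Finally, let
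\[\phi(v)=\min\left(1,e^{(R^2-\|v\|^2)/2}\right),\qquad\Phi(x)=\sum_{z\in\dataset}\phi(x-z).\]

\begin{lemma}\label{lem:cloud}
There is a set $\dataset\subset B_{3R}(0)$ with $N\le4^d$ and $\Phi\le3d^2$ everywhere, which has at least $k^{d/2}e^{-O(d)}$ good subsets.
\end{lemma}

\begin{proof}
Let $\omega_n$ be the volume of the unit ball in $\R^n$. Let $\Pi$ be a Poisson process on $B_{3R}(0)$ with intensity $\lambda=1/(\omega_dR^d)$, and define $\Phi$ for the moment using $\Pi$. In polar coordinates with radius $R+s$, we find
\[\lambda\int\phi\le1+\frac dR\int_0^\infty e^{ds/R-Rs}\,\mathrm{d}s=1+\frac d{R^2-d}\le2.\]
Hence $\Ex e^{\Phi(x)}\le e^{2(e-1)}$ for each $x$. The ball has a $1/d$-net with $e^{O(d\log d)}$ points, and with probability $1-o(1)$ we have $\Phi\le d^2$ at all of them. Then $\Phi\le2d^2$ on the ball, where $\log\Phi$ is $6R$-Lipschitz. The same bound holds outside, since projecting $x$ onto the ball does not decrease $\Phi$. Call a configuration \emph{typical} if $\Phi\le2d^2$ and it has at most $4^d-k$ points. As $\Ex|\Pi|=3^d$, the process is typical with probability $1-o(1)$.

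Build tuples $(z_1,\dots,z_k)$ as follows. Choose $z_1=z_1^*$ in $B_R(0)$. Given the vertices $z_1^*,\dots,z_j^*$ of a regular simplex of edge length $\sqrt2\,\ell$, the possible next vertices form a $(d-j)$-sphere of radius $\ell_j=\ell\sqrt{1+1/j}$. Choose $z_{j+1}$ within $1/d$ of this sphere, and let $z_{j+1}^*$ be the nearest point on it. The region allowed for $z_{j+1}$ lies in $B_{3R}(0)$. It contains the product of a $(j-1)$-ball of radius $1/2d$ and a spherical shell of thickness $1/2d$, so its volume is at least
\[\omega_{j-1}\omega_{d-j+1}\,\ell_j^{d-j}(2d)^{-j}\ge\omega_d\,\ell_j^d\,d^{-2k}.\]

For a fixed tuple, let $c$ be the center of the $z_j^*$. The probability that $\Pi$ is typical and misses $B_R(c)$ is at least $e^{-1}-o(1)\ge1/4$. By the Mecke formula \cite[Theorem 4.4]{LP}, the expected number of such tuples in $\Pi$, with the remaining points typical and missing $B_R(c)$, is at least
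\[\frac14\prod_{j=1}^{k-1}(\ell_j/R)^dd^{-2k}\ge\frac14(k/e)^{d/2}d^{-2k^2}.\]
Let $\dataset$ be a realization with at least this many. Dividing by $k!$ gives the count of good sets. The bounds on $N$ and $\Phi$ hold because $\dataset$ is a typical configuration with $k$ points added.
\end{proof}

We fix this point cloud. For $s\in K$, choose $\nu^s$ with mean $s$ and $J(\nu^s)=\alpha(s)$. Say that a data point is \emph{heavy} for $s$ if its mass under $\nu^s$ is at least $1/k^2$.

\begin{lemma}\label{lem:heavy}
Let $S$ be a $1$-model up to $a_0$, and let $T$ be good. Then there is a site $s\in S$ for which at least $\sqrt k$ points of $T$ are heavy.
\end{lemma}

\begin{proof}
Let $c+v_i$ be the vertices of $\Delta$, and let $a_*=\log(N/k)+R_0^2/2\le a_0-1$. For $\|v\|\le R$, the contribution of $T$ to $f(c+v)$ is
\begin{equation}\label{eq:contrib}
e^{-a_*-\|v\|^2/2+o(1)}\cdot\frac1k\sum_ie^{\langle v,v_i\rangle}.
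\end{equation}
The average is at least $\max(1,e^m/k)$, where $m=\max_i\langle v,v_i\rangle$. If $c+v\in\Delta$, then $m\ge\|v\|^2$, and $m\ge\|v\|\ell/k$ by the bound on the inradius. Thus on $\Delta$ we have
\[E(c+v)\le a_*+o(1)+\min\left(\|v\|^2/2,\ \log k-\|v\|\ell/2k\right).\]
Treating $\|v\|\le1$ and $\|v\|\ge1$ separately, we get $\Delta\subset\levset(a_*+1)$ and $\partial\Delta\subset\levset(a_*-2)$.

Let $\Gamma$ be the disc of radius $3$ about $c$ in the orthogonal complement of $\Delta$. On $\Gamma$, the data outside $T$ contribute at most
\[3d^2e^{-(R-3)^2/2}/N\le3d^2e^{3R-2d/k}e^{-a_*}=o(1/k)\,e^{-a_*}.\]
By \eqref{eq:contrib}, for $x=c+v\in\Gamma$ we therefore have $E(x)=a_*+\|v\|^2/2+o(1)$. Moreover $\nu_x$ gives mass $(1+o(1))/k$ to each point of $T$, and total mass $o(1/k)$ to the rest.

It follows that throughout the homotopy of Definition \ref{def:model}, $H_\lambda(\Delta)$ misses $\partial\Gamma$ and $H_\lambda(\partial\Delta)$ misses $\Gamma$. The intersection number modulo $2$ is then constant, and $\Delta$ meets $\Gamma$ transversally in one point. So $\psi(\Delta)\subset U(a_*+2)$ contains a point $x\in\Gamma$. For some site $s$ we have $\alpha(s)+\|x-s\|^2/2\le E(x)+3$, which by \eqref{eq:gibbs} says that $\KL(\nu^s\|\nu_x)\le3$.

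Suppose that fewer than $\sqrt k$ points of $T$ are heavy for $s$. Let $B$ consist of these points together with $\dataset\setminus T$. Then $\nu^s(B)\ge1-1/k$ and $\nu_x(B)\le2/\sqrt k$. The log sum inequality gives
\[\KL(\nu^s\|\nu_x)\ge\nu^s(B)\log(1/\nu_x(B))-\log2,\]
which exceeds $3$ for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $\delta(x)=\dist(x,\dataset)$. Comparing term by term, we have
\[e^{-\delta(x)^2/2}\le Nf(x)\le\Phi(x)\,e^{-\min(\delta(x),R)^2/2}.\]
So $E-\log N$ and $\delta^2/2$ differ by at most $\log(3d^2)$ once both are truncated at $R^2/2$. The barcode of $\delta^2/2$ is that of the \v{C}ech filtration, in which a simplex enters at half the squared radius of its smallest enclosing ball.

A good set $T$ enters at $d(1-\frac1k)+o(1)$, and its facets at $d(1-\frac1{k-1})+o(1)$. The squared radius of a coface $T\cup\{z\}$ is at least the variance of the uniform measure on it, which is at least
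\[\frac k{k+1}R_0^2+\frac k{(k+1)^2}R^2-o(1)=2d\left(1-\frac1{k+1}\right)-o(1).\]
Thus $T$ is separated by at least $d^{3/5}/2$ from its facets, from its cofaces, and from the cutoff $R^2/2$.

Now add simplices one at a time, as in \cite{CKR}. If $T$ destroys a class, that class was born no later than the last facet of $T$. If it creates one, that class survives until a coface of $T$ appears. In either case $T$ is an endpoint of a bar of length at least $d^{3/5}/2$, and each bar has at most two endpoints. By stability, $\levset$ has at least $k^{d/2}e^{-O(d)}=a_0^{(1/30-o(1))a_0}$ bars longer than $\sqrt{a_0}$. They are born below $\log N+R^2/2\le a_0$, which proves item 1.

For item 2, let $j=\lceil\sqrt k\rceil$. We first bound the number of good sets containing a given $j$-element set. Fix a good set with center $c$, and put $\pi(z)=\exp((R_0^2-\|z-c\|^2)/2)$. The estimate for $E(c)$ in the proof of Lemma \ref{lem:heavy} gives $\sum_{z\in\dataset}\pi(z)\le2k$. If a good set $T'$ has center $c'$ within $\ell/\sqrt k$ of $c$, then
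\[\prod_{z\in T'}\pi(z)=\exp\left(-k\|c-c'\|^2/2+o(k)\right)\ge e^{-d-k}.\]
These products sum to at most $(2k)^k$, so there are at most $e^{O(d)}$ such sets $T'$.

The good sets containing a given $j$-element set have their centers within $2\ell/\sqrt j$ of its mean. By comparing volumes, a maximal $\ell/\sqrt k$-separated family of these centers has at most $(5\sqrt{k/j})^d$ members. Hence each $j$-element set lies in at most $(k/j)^{d/2}e^{O(d)}$ good sets.

A site has at most $k^2$ heavy points, and so at most $2^{k^2}=e^{o(d)}$ sets of $j$ heavy points. By Lemma \ref{lem:heavy}, every good set contains one of these for some $s\in S$. Comparing with Lemma \ref{lem:cloud}, we conclude that
\[|S|\ge j^{d/2}e^{-O(d)}=a_0^{(1/60-o(1))a_0}.\qedhere\]
\end{proof}

\end{document}
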